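# Scalar quantum kinetic theory for spin-1/2 particles: the self-consistent long scale length limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar quantum kinetic equation for spin-1/2 particles is normally used in a long scale length form, obtained by formally truncating an expansion in $\hbar$. We prove that this expansion is valid to every order for the nonlinear problem coupled to Maxwell's equations, for point charges in three dimensions and with the magnetization current retained. For smooth mixed states and small $\hbar$, the quantum solution exists, is unique and follows the expansion on any finite interval on which the classical solution is smooth. The amplitudes need not be small. The first order truncation has an error of order $\hbar^2$, and this rate is sharp. We also obtain a solvable Vlasov equation in extended phase space that has the same accuracy without the mixed spin–velocity derivative. In the spinless case, the result derives the Vlasov–Maxwell system from the Maxwell–Schrödinger system with no ultraviolet cutoff.

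## 1. Introduction

The phase space description of quantum systems goes back to Wigner [1], and was later given a gauge invariant form for charged particles [2]. Zamanian, Marklund and Brodin [3] combined it with a Q-function for the spin. They obtained one scalar equation for a distribution $f(x,v,s)$, which is closed by Maxwell's equations in the mean field approximation. Its long scale length limit has become a standard model of spin plasmas. An equivalent four-component formulation [4] and relativistic extensions [5] have followed; see Ref. [6] for a review. A closely related classical spin model [7] is used in particle codes [8].

In these works the long scale length limit is taken by discarding higher powers of $\hbar$. This presupposes that the fields and the distribution stay smooth on the de Broglie scale. In a self-consistent problem, such smoothness has to be deduced from the dynamics. Moreover, the dipole force and the magnetization current each contain a spatial derivative, so the usual energy estimates for the Vlasov–Maxwell system do not close even for the truncated equation.

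Much is known when the self-consistent field is electrostatic. There are results on weak convergence [9], on convergence rates for the Coulomb interaction [10], on systems of positive density [11], and on expansions to all orders for smooth interactions [12]. A prescribed magnetic field has been included by Möller [13], with spin and without a rate, and by Chong and You [14], with a rate and without spin. For prescribed Hamiltonians, Gat, Lein and Teufel [15] showed that a classical flow on extended phase space describes a spin-1/2 particle up to errors of order $\hbar^2$.

Less is known when the magnetic field is also self-consistent. The closest result is that of Leopold and Saffirio [16]. They derived a regularized Vlasov–Maxwell system, with an error of order $\hbar$, for spinless particles whose charge is smeared over a fixed length. For point charges, monokinetic states have been treated, leading to fluid equations [17,18]. Ben-Porat [18] describes the kinetic limit of the unregularized Maxwell–Schrödinger system as an open problem.

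In this paper we establish the kinetic limit for smooth mixed states, with spin and to all orders. If $\varepsilon$ is the dimensionless Planck constant, we show that the solution of the full system of Ref. [3] satisfies

$$f=f_0+\varepsilon f_1+\dots+\varepsilon^{N-1}f_{N-1}+O(\varepsilon^N)$$

in $L^2$, and likewise for the fields. Here $f_0$ is determined by the classical Vlasov–Maxwell system, and $f_1$ contains the effects of the dipole force and the magnetization current. Both finite plasmas and localized disturbances of a homogeneous magnetized plasma are covered.

The proof uses three known ideas. We compare the density matrix with a quantized classical solution [16,19]. We use powers of the Hamiltonian as weights [20,21]. We let the accuracy of an approximate solution pay for the loss in Sobolev's inequality, as in nonlinear geometric optics [22]. The new step is a stability estimate in a Hilbert–Schmidt norm weighted on both sides. It controls the full Pauli current without losing a derivative or a power of $\varepsilon$.

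The paper is arranged as follows. Sections 2 and 3 introduce the model and its phase space form, and Section 4 constructs the expansion. Section 5 collects operator estimates, which are used in Section 6 to solve the self-consistent problem. The main result and the new Vlasov model are given in Section 7. Section 8 contains examples, and Section 9 discusses the scope of the results.

## 2. The density matrix description

We measure time in units of $1/\omega_p$ and length in units of $c/\omega_p$, where $\omega_p$ is a reference plasma frequency. The charge is absorbed in the fields, and $\varepsilon=\hbar\omega_p/(m_ec^2)$. We use the temporal gauge, $E=-\partial_tA$ and $B=\nabla\times A$. The Pauli Hamiltonian on $L^2(\mathbb R^3;\mathbb C^2)$ is then

$$H=\tfrac12\pi^2-\kappa\varepsilon\,\sigma\cdot B,\qquad \pi=-i\varepsilon\nabla-A. \tag{1}$$

Here $\kappa$ is one quarter of the Landé factor, and may be any real number. The mean field equations are

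$$i\varepsilon\,\partial_t\rho=[H,\rho],\qquad \partial_tE=\nabla\times B-j,\qquad \nabla\cdot E=n-n_b, \tag{2}$$

where $n_b(x)$ is a fixed background, possibly zero. For an operator $X$ with kernel $X(x,x')$ we write $\operatorname{diag}X=X(x,x)$, and tr denotes the trace over spin. The sources are

$$n=\operatorname{tr}\operatorname{diag}\rho,\qquad j=\tfrac12\operatorname{tr}\operatorname{diag}(\pi\rho+\rho\pi)+\kappa\varepsilon\,\nabla\times\operatorname{tr}\operatorname{diag}(\sigma\rho). \tag{3}$$

## 3. Evolution equation

We recall the gauge invariant equation of Refs. [2,3] in a form suited to estimates. For a function $c(x)$, put

$$\bar c=\int_{-1/2}^{1/2}c(x+\tau\varepsilon y)\,d\tau,\qquad c_\pm=c(x\pm\varepsilon y/2).$$

The *reduced kernel* of $\rho$ is

$$g(x,y)=e^{-iy\cdot\bar A}\,\rho(x+\varepsilon y/2,\,x-\varepsilon y/2). \tag{4}$$

The Wigner matrix and the scalar distribution, with $s$ on the unit sphere, are

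$$W=\frac1{(2\pi)^3}\int e^{-iy\cdot v}g\,d^3y,\qquad f=\frac1{4\pi}\operatorname{tr}[(1+s\cdot\sigma)W]. \tag{5}$$

If $W=\frac12(w_0+w\cdot\sigma)$, then $f=(w_0+s\cdot w)/4\pi$. The $L^2$ norms of $g$, $W$ and $f$ are therefore equivalent.

Using $A_\pm=\int_{-1/2}^{1/2}\partial_\tau[(\tau\pm\frac12)A(x+\tau\varepsilon y)]\,d\tau$, one finds that $\pi\rho$ and $\rho\pi$ have the reduced kernels $(V\pm\frac\varepsilon2K)g$, where

$$V=-i\nabla_y+\varepsilon\,y\times\int_{-1/2}^{1/2}\tau B(x+\tau\varepsilon y)\,d\tau,\qquad K=-i\nabla_x+y\times\bar B. \tag{6}$$

Left and right multiplication commute, so $V\cdot K=K\cdot V$. The von Neumann equation becomes

$$\mathcal L_\varepsilon g\equiv(\partial_t-iy\cdot\bar E+iK\cdot V)g-i\kappa(\sigma\cdot B_+\,g-g\,\sigma\cdot B_-)=0. \tag{7}$$

The sources are $n=\int w_0\,d^3v$ and $j=\int vw_0\,d^3v+\kappa\varepsilon\nabla\times\int w\,d^3v$. For any smooth $g$, the value of $\operatorname{tr}\mathcal L_\varepsilon g$ at $y=0$ is $\partial_tn+\nabla\cdot j$.

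Under (5), $y$ becomes $i\nabla_v$ and $-i\nabla_y$ becomes $v$. Let $D=\partial_t+v\cdot\nabla_x+(E+v\times B)\cdot\nabla_v$. Keeping terms up to first order in $\varepsilon$, and summing over repeated indices, we get

$$DW-i\kappa[\sigma\cdot B,W]+\tfrac12\kappa\varepsilon\{\sigma\cdot\partial_lB,\partial_{v_l}W\}=0, \tag{8}$$

where the braces denote the anticommutator. In scalar form this is the long scale length equation of Ref. [3],

$$Df+2\kappa(s\times B)\cdot\nabla_sf+\kappa\varepsilon\,\partial_lB\cdot(s+\nabla_s)\,\partial_{v_l}f=0. \tag{9}$$

## 4. Expansion around a classical solution

### 4.1. Basic requirements

Let $\langle v\rangle=(1+v^2)^{1/2}$. We call a Hermitian matrix function $F(x,v)$ *localized* if $e^{\lambda\langle v\rangle}\partial^\beta F\in L^2(\mathbb R^6)$ for all $\lambda$ and $\beta$. We call a field localized if it belongs to every Sobolev space $H^l(\mathbb R^3)$.

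We assume that $(F_0,E_0,B_0)$ solves (8) and Maxwell's equations with $\varepsilon=0$ on an interval $[0,T]$. We require that

$$F_0-F_{\rm eq}(v),\qquad E_0,\qquad B_0-B_{\rm ext}$$

are localized, and continuously differentiable in time in the corresponding norms. Here $B_{\rm ext}$ is constant, and $F_{\rm eq}$ and its derivatives decay faster than any exponential. Both may vanish.

Thus $\operatorname{tr}F_0$ solves the ordinary Vlasov–Maxwell system, and the spin precesses along its characteristics. For smooth compactly supported distributions, local existence of such solutions is classical [23].

### 4.2. Quantum corrections

Insert the series $\sum_\nu\varepsilon^\nu(F_\nu,E_\nu,B_\nu)$ for $(W,E,B)$ in (7) and Maxwell's equations, and expand the shifted arguments. At order $\nu\ge1$ we obtain

$$D_0F_\nu-i\kappa[\sigma\cdot B_0,F_\nu]+(E_\nu+v\times B_\nu)\cdot\nabla_vF_0-i\kappa[\sigma\cdot B_\nu,F_0]=S_\nu, \tag{10}$$

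$$\partial_tE_\nu=\nabla\times B_\nu-\int v\operatorname{tr}F_\nu\,d^3v-\kappa\nabla\times\int\operatorname{tr}(\sigma F_{\nu-1})\,d^3v,\qquad \partial_tB_\nu=-\nabla\times E_\nu. \tag{11}$$

Here $D_0$ is $D$ with the classical fields, and $S_1=-\frac\kappa2\{\sigma\cdot\partial_lB_0,\partial_{v_l}F_0\}$. In general $S_\nu$ is a finite sum of products of derivatives of lower order quantities, with coefficients polynomial in $v$. Each product contains a differentiated field or a correction of positive order, so $S_\nu$ is localized. It is Hermitian because (7) respects the symmetry $g(x,-y)^\dagger=g(x,y)$.

To solve this linear system we use an exponential weight that shrinks in time, as in Refs. [14,23]:

$$\mathcal E^2=\sum_{|\beta|\le l}\big\|e^{(\lambda-\gamma t)\langle v\rangle}\partial^\beta F_\nu\big\|_{L^2}^2+\|(E_\nu,B_\nu)\|_{H^l}^2,\qquad \lambda\ge\gamma T+1. \tag{12}$$

The contributions to $d\mathcal E^2/dt$ are as follows.

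- The transport field is divergence free, and the precession and vacuum Maxwell terms are antisymmetric.
- The magnetic force annihilates the weight, and the electric force multiplies it by a bounded function.
- Commuting $\partial^\beta$ with the equation gives derivatives of order at most $l$, with coefficients bounded by $C_l\langle v\rangle$. For $\gamma$ large, depending on $l$ but not on $\lambda$, these are absorbed by the term $-\gamma\langle v\rangle$ from the weight.
- The coupling terms in (10) and (11) are bounded operators in the norm (12).

Hence $d\mathcal E/dt\le C(\mathcal E+1)$. Iterating in the bounded coupling terms, with the transport equation solved by characteristics, gives a convergent Volterra series in each norm (12). By induction on $\nu$, localized initial data give unique localized corrections on all of $[0,T]$.

We impose $\nabla\cdot B_\nu=0$ and $\nabla\cdot E_\nu=\int\operatorname{tr}F_\nu\,d^3v$ initially. These constraints persist, since the observation after (7) gives the continuity equation at each order.

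### 4.3. Approximate solutions

For an integer $N\ge2$, put

$$(W_*,E_*,B_*)=\sum_{\nu=0}^{N-1}\varepsilon^\nu(F_\nu,E_\nu,B_\nu). \tag{13}$$

We take

$$A_*(t)=\tfrac12B_{\rm ext}\times x+\nabla\times(-\Delta)^{-1}\big(B_*(0)-B_{\rm ext}\big)-\int_0^tE_*\,dt'.$$

Then $g_*,\rho_*,f_*,\pi_*,H_*,n_*,j_*$ are defined by (1) and (3)–(5). The following properties hold uniformly in $\varepsilon\le1$ and $t\le T$, with continuous dependence on $t$.

(i) The field $E_*$ and the matrix $\nabla A_*$ are bounded, together with all their spatial derivatives.

(ii) The operator $\rho_*$ is Hermitian, and all $y^\alpha\partial_{x,y}^\beta g_*$ are bounded.

(iii) Gauss's law holds exactly, and

$$\mathcal L_\varepsilon g_*=\varepsilon^Nr,\qquad \partial_tE_*=\nabla\times B_*-j_*+\varepsilon^Nr_M, \tag{14}$$

where $\mathcal L_\varepsilon$ is formed with the starred fields, and all $y^\alpha\partial^\beta r$ and $\partial^\beta r_M$ are bounded in $L^2$.

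Only (iii) needs comment. We have $r_M=\kappa\nabla\times\int\operatorname{tr}(\sigma F_{N-1})\,d^3v$. The function $\mathcal L_\varepsilon g_*$ is smooth in $\varepsilon$, and its first $N$ Taylor coefficients vanish by construction. Each term in its $N$th derivative is a product of a polynomial in $y$, shifted or averaged fields, and a function rapidly decreasing in $y$. Each also contains a localized factor, since $B_{\rm ext}$ drops out of $V$ and of all differentiated fields. Shifts preserve $L^2_x$ norms, so Taylor's formula gives the bounds on $r$.

We call any family with properties (i)–(iii) an *approximate solution of order $N$*. Sections 5 and 6 use only these properties, and only finitely many of the bounds in them.

## 5. Operator estimates

From now on $\varepsilon$ is small. The symbols $\lesssim$ and $\simeq$ involve constants independent of $\varepsilon$ and of $t\le T$.

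### 5.1. Norms

Let $\pi_*^\alpha$ denote any product of $|\alpha|$ components of $\pi_*$. For functions $c$, spinors $u$ and operators $X$ we define

$$|c|_l=\sum_{|\alpha|\le l}\|(\varepsilon\nabla)^\alpha c\|_{L^2},\qquad \|u\|_l=\sum_{|\alpha|\le l}\|\pi_*^\alpha u\|_{L^2},\qquad \|X\|_{p,q}=\sum_{|\alpha|\le p,\,|\beta|\le q}\|\pi_*^\alpha X\pi_*^\beta\|. \tag{15}$$

Here $\|X\|$ is $\varepsilon^{-3/2}$ times the Hilbert–Schmidt norm. It equals the $L^2$ norm of the reduced kernel.

Let $\mathcal H^l$ be the completion of $C_c^\infty$ in $\|\cdot\|_l$. By (i), the norms at different times are uniformly equivalent. The norm $\|\cdot\|_{p,q}$ is equivalent to a Hilbert tensor product norm. A bounded map $\mathcal H^p\to\mathcal H^{p'}$ therefore acts boundedly from the left, changing the first index from $p$ to $p'$. Its adjoint acts in the same way from the right.

Put $\Lambda_*=H_*+1$. The commutators $[\pi_{*i},\pi_{*j}]$ are $i\varepsilon$ times components of $B_*$. Integration by parts thus gives

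$$\sum_{ij}\|\pi_{*i}\pi_{*j}u\|_0^2=\|\pi_*^2u\|_0^2+O(\varepsilon)\|u\|_2^2.$$

Also, $[\pi_*^\alpha,\Lambda_*]$ is $\varepsilon$ times an operator of order at most $|\alpha|$. It follows that

$$\|\Lambda_*u\|_l\simeq\|u\|_{l+2}. \tag{16}$$

The operator $\pi_*^2$ is essentially self-adjoint on $C_c^\infty$, as it is for any smooth vector potential [24]. Hence $\Lambda_*\ge\frac12$ is self-adjoint on $\mathcal H^2$. Applying (16) inductively to cutoffs of the smooth function $\Lambda_*^{-1}\varphi$, with $\varphi\in C_c^\infty$, shows that $\Lambda_*$ maps $\mathcal H^{l+2}$ onto $\mathcal H^l$.

The diamagnetic inequality $\varepsilon|\nabla|u||\le|\pi_*u|$ and Sobolev's inequality give

$$\|u\|_{L^4}\lesssim\varepsilon^{-3/4}\|u\|_1,\qquad \|u\|_{L^\infty}\lesssim\varepsilon^{-3/2}\|u\|_2.$$

By the Leibniz rule,

$$\|cu\|_l\lesssim\varepsilon^{-3/2}|c|_p\|u\|_q\qquad\text{if } l\le\min(p,q)\text{ and } p+q\ge l+2. \tag{17}$$

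The same holds for the product of two functions.

Under the same conditions on the indices, restriction to the diagonal costs no power of $\varepsilon$:

$$|\operatorname{diag}X|_l\lesssim\|X\|_{p,q}. \tag{18}$$

To prove this, apply the $L^\infty$ bound to $X(x,\cdot)$, square, and integrate over $x$. The factor $\varepsilon^{-3}$ is the one in the definition of $\|X\|^2$, so $|\operatorname{diag}X|_0\lesssim\|X\|_{0,2}$. By symmetry, $\|X\|_{2,0}$ is also a bound.

Next let $\Lambda_L$ and $\Lambda_R$ denote left and right multiplication by $\Lambda_*$. These are commuting positive operators. Split $X=X_1+X_2$ into the spectral parts with $\Lambda_L\le\Lambda_R$ and $\Lambda_L>\Lambda_R$. Then

$$\|X_1\|_{2,0}+\|X_2\|_{0,2}\lesssim\|(\Lambda_L\Lambda_R)^{1/2}X\|\simeq\|X\|_{1,1}.$$

This proves (18) for $l=0$. The general case follows from $-i\varepsilon\nabla\operatorname{diag}X=\operatorname{diag}[\pi_*,X]$.

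### 5.2. Regular operators

We call an operator $R$ *regular* if its reduced kernel $g_R$, formed with $A_*$, obeys the bounds in (ii). Such operators are bounded, by Schur's test. By (6), the class is closed under multiplication on either side by $\pi_*$, or by a matrix function that is bounded with all its derivatives. It is also closed under adjoints and under $R\mapsto\varepsilon^{-1}[\pi_*,R]$, which acts as $K$.

For regular $R$ we have

$$\|cR\|_{l,q}\lesssim|c|_l,\qquad \|[c,R]\|\lesssim\varepsilon\|\nabla c\|_{L^2}, \tag{19}$$

with $c$ scalar in the second estimate. The first follows from the Leibniz rule and

$$\|cR\|^2\le\|c\|_{L^2}^2\int\sup_x|g_R|^2\,d^3y.$$

For the second, replace $c_+$ in the reduced kernel of $cR$ by $c_+-c_-=\varepsilon y\cdot\overline{\nabla c}$.

### 5.3. The perturbed Hamiltonian

Fix an even integer $k=2m\ge4$. Let $A=A_*+a$, and suppose that

$$\mathcal N(t)\equiv|a|_0+|\nabla a|_{k-1}+|\dot a|_{k-1}\le\eta\,\varepsilon^{3/2}, \tag{20}$$

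where $\eta$ is a small constant. Note that $\nabla a$ carries no factor $\varepsilon$ here, and that $|a|_k\lesssim\mathcal N$. All constants below are independent of $a$.

The difference $\delta H=H-H_*$ is

$$\delta H=-a\cdot\pi_*+b,\qquad b=\tfrac{i\varepsilon}2\nabla\cdot a-\kappa\varepsilon\,\sigma\cdot(\nabla\times a)+\tfrac12a^2. \tag{21}$$

Its time derivative is $\delta\dot H=-\dot a\cdot\pi_*-a\cdot E_*+\dot b$. By (17) and (20), $|b|_{k-1}+|\dot b|_{k-2}\lesssim\mathcal N$. For $l\le k-2$, any $q$ and regular $R$, Eqs. (17) and (19) then give

$$\|\delta Hu\|_l+\|\delta\dot Hu\|_l\lesssim\eta\|u\|_{l+2},\qquad \|\delta HR\|_{l,q}+\|\delta\dot HR\|_{l,q}\lesssim\mathcal N. \tag{22}$$

For small $\eta$, the operator $H$ is thus self-adjoint on $\mathcal H^2$. Moreover, $\Lambda=H+1$ is a uniform isomorphism $\mathcal H^{l+2}\to\mathcal H^l$ for $l\le k-2$.

We introduce

$$P=\Lambda^m,\qquad P_*=\Lambda_*^m,\qquad \Gamma=\dot PP^{-1}.$$

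Then $\|PXP\|\simeq\|X\|_{k,k}$, and $\Gamma$ is uniformly bounded on $L^2$. We also have

$$\delta P\equiv P-P_*=\sum_{i=0}^{m-1}\Lambda^i\,\delta H\,\Lambda_*^{m-1-i}.$$

In this sum and in its time derivative, the left factors map $\mathcal H^{k-2}$ boundedly to $L^2$, and the right factors preserve regularity. Hence (22) gives

$$\|\delta P\,R\|_{0,q}+\|\delta\dot P\,R\|_{0,q}\lesssim\mathcal N. \tag{23}$$

Finally, we need to gain a factor $\varepsilon$ in the commutator with $\delta H$. We have

$$[a\cdot\pi_*,R]=a_i[\pi_{*i},R]+[a_i,R\pi_{*i}]-i\varepsilon R\,\nabla\cdot a.$$

Each term is $O(\varepsilon\mathcal N)$ by (19). The linear part of $b$ has an explicit factor $\varepsilon$. For the quadratic part we use the second estimate in (19), together with $\|\nabla a^2\|_{L^2}\lesssim\|a\|_{L^\infty}\mathcal N\lesssim\eta\mathcal N$. Thus

$$\|[\delta H,R]\|\lesssim\varepsilon\,\mathcal N. \tag{24}$$

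## 6. Self-consistent evolution

Write $\delta\rho=\rho-\rho_*$. We consider initial data with $\rho(0)$ Hermitian that satisfy Gauss's law and

$$\|\delta\rho(0)\|_{k,k}+\mathcal N(0)\lesssim\varepsilon^N. \tag{25}$$

We first compute the density matrix for a given potential, and then the potential generated by that density matrix. The solution will be a fixed point of the composite map.

### 6.1. Response of the density matrix

Let $a\in C([0,T];H^2)\cap C^1([0,T];H^1)$ have the prescribed value at $t=0$ and obey (20). Then $H(t)$ is self-adjoint on a fixed domain, on which it is strongly continuously differentiable. By Kato's theorem [20], such a family has a unique unitary propagator $U(t,t')$ preserving the domain. We set $\rho(t)=U(t,0)\rho(0)U(t,0)^\dagger$.

Let $U_\Gamma$ be the propagator of $-iH/\varepsilon+\Gamma$, defined by its Dyson series around $U$. Since $U$ is unitary and $\Gamma$ is bounded, $U_\Gamma$ is bounded uniformly in $\varepsilon$. Since $P$ commutes with $H$, the operator $P^{-1}U_\Gamma$ solves the Pauli equation. Hence $P(t)U(t,0)=U_\Gamma(t,0)P(0)$.

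We now weight each of the two states with its own Hamiltonian, and consider

$$Z=P\rho P-P_*\rho_*P_*.$$

With this choice the weights never act on the commutator with $\delta H$, where they would produce too many derivatives of $a$.

Let $\mathcal R$ be the operator with reduced kernel $r$. By (14), $\partial_t\rho_*+\frac i\varepsilon[H_*,\rho_*]=\varepsilon^N\mathcal R$. Subtracting the equations for the two terms of $Z$, and using $\Gamma P_*-\dot P_*=\delta\dot P-\Gamma\delta P$, we find

$$\partial_tZ+\frac i\varepsilon[H,Z]-\Gamma Z-Z\Gamma^\dagger=\Sigma, \tag{26}$$

$$\Sigma=-\frac i\varepsilon[\delta H,P_*\rho_*P_*]+\Big((\delta\dot P-\Gamma\delta P)\rho_*P_*+\text{h.c.}\Big)-\varepsilon^NP_*\mathcal RP_*. \tag{27}$$

These equations hold between vectors of $\mathcal H^2$. By (23), (24) and (iii), $\|\Sigma\|\lesssim\mathcal N+\varepsilon^N$. We also have

$$P\,\delta\rho\,P=Z-\delta P\,\rho_*P-P_*\rho_*\,\delta P, \tag{28}$$

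and the last two terms are $O(\mathcal N)$ by (23). They do not involve $\dot a$, so $\|Z(0)\|\lesssim\varepsilon^N$.

Duhamel's formula reads

$$Z(t)=U_\Gamma(t,0)Z(0)U_\Gamma(t,0)^\dagger+\int_0^tU_\Gamma(t,t')\Sigma(t')U_\Gamma(t,t')^\dagger\,dt'.$$

It shows that $Z(t)$ is Hilbert–Schmidt, even when $\rho$ is not. Together with (28) it gives

$$\|\delta\rho(t)\|_{k,k}\lesssim\varepsilon^N+\mathcal N(t)+\int_0^t\mathcal N\,dt'. \tag{29}$$

### 6.2. Response of the field

From (3), $\delta n=n-n_*=\operatorname{tr}\operatorname{diag}\delta\rho$, and

$$\delta j=\tfrac12\operatorname{tr}\operatorname{diag}\{\pi_*,\delta\rho\}-a(n_*+\delta n)+\kappa\varepsilon\nabla\times\operatorname{tr}\operatorname{diag}(\sigma\delta\rho).$$

We apply (18) with $(l,p,q)=(k-1,k-1,k)$, and its mirror image, to the first term. For $\delta n$ and the magnetization we use $l=p=q=k$. The product $a\,\delta n$ is handled by (17) and (20). The result is

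$$|\delta n|_{k-1}+|\delta j|_{k-1}\lesssim\|\delta\rho\|_{k,k}+\mathcal N. \tag{30}$$

Let $A_*+\tilde a$ be the potential generated by $j$ from the prescribed initial fields. By (14),

$$\partial_t^2\tilde a+\nabla\times\nabla\times\tilde a=\delta j+\varepsilon^Nr_M. \tag{31}$$

The electromagnetic energy estimate bounds $|\partial_t\tilde a|_{k-1}+|\nabla\times\tilde a|_{k-1}$ by the initial data and the time integral of the source. A further integration bounds $|\tilde a|_0$.

It remains to bound the divergence. The diagonal of the von Neumann equation is well defined by (18), and gives $\partial_tn+\nabla\cdot j=0$. Gauss's law therefore persists, so $\partial_t\nabla\cdot\tilde a=-\delta n$. The curl and the divergence together control the gradient. Using (29) and (30), we conclude that

$$\mathcal N[\tilde a](t)\le C_0\Big(\varepsilon^N+\int_0^t\mathcal N[a]\,dt'\Big), \tag{32}$$

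with $C_0$ independent of $\varepsilon$ and $a$.

### 6.3. Existence and uniqueness

Let $\mathcal B$ be the set of $a\in C([0,T];H^2)\cap C^1([0,T];H^1)$ with the prescribed $a(0)$ and with

$$\mathcal N(t)\le2C_0\,\varepsilon^Ne^{2C_0t}.$$

It contains the constant function $a(0)$, and it is closed by weak lower semicontinuity of the norms. Because $N>3/2$, its elements satisfy (20) for small $\varepsilon$. By (32), $\mathcal N[\tilde a]\le C_0\varepsilon^Ne^{2C_0t}$. Thus $a\mapsto\tilde a$ maps $\mathcal B$ into itself.

We show that this map is a contraction in the weaker norm. In this step $\varepsilon$ is fixed, and the constants may depend on it. For $a,a'\in\mathcal B$, put

$$d(t)=\|a-a'\|_{H^2}+\|\dot a-\dot a'\|_{H^1}.$$

By (21) and (17), $H-H'$ and $\dot H-\dot H'$ map $\mathcal H^2$ to $L^2$ with norm at most $Cd$. By (19), their products with a regular operator have $\|\cdot\|_{0,2}$ norm at most $Cd$.

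Since $k\ge4$, Eqs. (22) and (29) show that each of $\rho'$, $\rho'\Lambda'$ and $\Lambda'\rho'\Lambda'$ is a regular operator plus one bounded in $\|\cdot\|_{2,2}$. We now use (26)–(28) with $m=1$, with the starred quantities replaced by the primed ones, and with $\mathcal R=0$ and $Z(0)=0$. The source is at most $Cd$, and therefore

$$\|\rho-\rho'\|_{2,2}\le C\Big(d+\int_0^td\,dt'\Big).$$

By (18), this also bounds $\|n-n'\|_{H^1}+\|j-j'\|_{H^1}$. The argument of Section 6.2 then gives $\tilde d(t)\le C\int_0^td\,dt'$. The map is thus a contraction for the distance $\sup_te^{-2Ct}d(t)$.

Its fixed point solves (2) on $[0,T]$ and satisfies

$$\sup_{t\le T}\big(\|\delta\rho\|_{k,k}+\mathcal N\big)\lesssim\varepsilon^N, \tag{33}$$

with a constant independent of $\varepsilon$.

By (31) and Gauss's law, $a\in C([0,T];H^k)\cap C^1([0,T];H^{k-1})$. For any solution in this class, $\mathcal N$ is continuous. As long as the bound defining $\mathcal B$ holds, (32) improves it by a factor of two. Every such solution therefore lies in $\mathcal B$ and coincides with the fixed point.

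## 7. Long scale length limit

### 7.1. Validity to all orders

The functions $f$ and $f_*$ are defined with different vector potentials. From (4),

$$g-g_*=e^{-iy\cdot\bar A}\,\delta\rho(x+\varepsilon y/2,x-\varepsilon y/2)+(e^{-iy\cdot\bar a}-1)g_*.$$

The first term has $L^2$ norm $\|\delta\rho\|$. The second is pointwise at most $|y||\bar a||g_*|$, so its norm is $\lesssim|a|_0$. Together with (33), this proves our main result.

> **Theorem.** Let $(F_0,E_0,B_0)$ satisfy the requirements of Section 4.1 on $[0,T]$. Let $N\ge2$, let $k\ge4$ be even, and define the expansion (13) as in Section 4.2. Suppose that the quantum initial data are Hermitian and satisfy Gauss's law and (25). Then there are $\varepsilon_0>0$ and $C$ such that, for $\varepsilon\le\varepsilon_0$, the system (1)–(3) has a solution on $[0,T]$. It is unique in the class $A-A_*\in C([0,T];H^k)\cap C^1([0,T];H^{k-1})$. For all $t\le T$,
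>
> $$\Big\|f-\sum_{\nu<N}\varepsilon^\nu f_\nu\Big\|_{L^2(\mathbb R^6\times S^2)}+\Big|E-\sum_{\nu<N}\varepsilon^\nu E_\nu\Big|_{k-1}+\Big|B-\sum_{\nu<N}\varepsilon^\nu B_\nu\Big|_{k-1}\le C\varepsilon^N, \tag{34}$$
>
> where $f_\nu=\operatorname{tr}[(1+s\cdot\sigma)F_\nu]/4\pi$. The same conclusions hold with the sums replaced by any approximate solution of order $N$.

All quantities in (34) are gauge invariant. By (30), the charge and current densities obey the same error bound. The evolution is unitary, so positivity of $\rho$ and any upper bound on the occupation numbers are preserved.

The equations for $f_0$ and $f_1$ are exactly those obtained by expanding (9). The case $N=2$ thus justifies the dipole force, the mixed derivative and the magnetization current of Ref. [3], with an error $O(\varepsilon^2)$. Furthermore, (7) and (8) differ by a Taylor remainder of second order. Any family of self-consistent solutions of (9) that obeys the bounds of Section 4.1 uniformly in $\varepsilon$ is therefore an approximate solution of order two.

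For $\kappa=0$ the spin decouples. Equation (34) then gives the limit from the Maxwell–Schrödinger system to the Vlasov–Maxwell system for point charges, with all its corrections.

### 7.2. A Vlasov equation in extended phase space

Equation (9) has two practical drawbacks. Its mixed derivative prevents a solution along particle trajectories, and this term cannot simply be dropped, since it supplies two thirds of the mean dipole force [3]. Its coupling to Maxwell's equations also loses derivatives. The last statement of the theorem allows us to remove both drawbacks without loss of accuracy.

Let $J=(1-\varepsilon^2\Delta)^{-1}$. For a function $h(x,v,s,t)$, consider

$$\partial_th+v\cdot\nabla_xh+\big[E+v\times B+\sqrt3\,\kappa\varepsilon\nabla_x(s\cdot JB)\big]\cdot\nabla_vh+2\kappa(s\times JB)\cdot\nabla_sh=0, \tag{35}$$

coupled to Maxwell's equations with the sources

$$n=\int h\,d^3v\,d^2s,\qquad j=\int vh\,d^3v\,d^2s+\sqrt3\,\kappa\varepsilon\,\nabla\times J\int sh\,d^3v\,d^2s. \tag{36}$$

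Apart from $J$ and the spin length, this is the classical model of Ref. [7]. The length $\sqrt3$ is the one used for prescribed Hamiltonians in Ref. [15].

We associate with $h$ the matrix $W_h=\frac12(w_0+w\cdot\sigma)$, where $w_0=\int h\,d^2s$ and $w=\sqrt3\int sh\,d^2s$. As initial data we take the fields of (13) with $N=2$, and

$$h=\frac1{4\pi}\operatorname{tr}\big[(1+\sqrt3\,s\cdot\sigma)(F_0+\varepsilon F_1)\big].$$

Then $W_h=F_0+\varepsilon F_1$ at $t=0$.

We first show that the solution exists on $[0,T]$. The function $h_0=\operatorname{tr}[(1+\sqrt3\,s\cdot\sigma)F_0]/4\pi$ solves (35) with $\varepsilon=0$. Apply the norm (12), with $l\ge4$, to $(h-h_0,E-E_0,B-B_0)$. We now integrate over $s$ as well, and include the rotations $s\times\nabla_s$ among the derivatives. The operators $J$ and $\varepsilon\nabla J$ are bounded on $H^l$ uniformly in $\varepsilon$. Hence

$$\|JB-B_0\|_{H^l}+\|\varepsilon\nabla JB\|_{H^l}+\Big\|\varepsilon\nabla\times J\int sh\,d^3v\,d^2s\Big\|_{H^l}\lesssim\mathcal E+\varepsilon,$$

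and no derivative is lost.

The flow of (35) is divergence free. In each commutator term, one of the two factors carries at most $l-2$ derivatives, and is bounded in $x$ by Sobolev's inequality. The argument of Section 4.2 therefore gives $d\mathcal E/dt\le C(\mathcal E+\varepsilon)$ as long as $\mathcal E\le1$. The usual iteration for transport equations, with differences estimated at order $l-1$, gives a unique local solution. Since $\mathcal E(0)\lesssim\varepsilon$, it extends to $[0,T]$ for small $\varepsilon$, with $\mathcal E\lesssim\varepsilon$.

Next we take the moments of (35) in $s$:

$$\begin{aligned}&Dw_0+\kappa\varepsilon\,\partial_lJB\cdot\partial_{v_l}w=0,\\ &Dw_i+2\kappa(JB\times w)_i+\kappa\varepsilon\,\partial_lJB_i\,\partial_{v_l}w_0=-3\kappa\varepsilon\,\partial_lJB_j\,\partial_{v_l}Q_{ij}.\end{aligned} \tag{37}$$

Here $Q_{ij}=\int(s_is_j-\frac13\delta_{ij})h\,d^2s$. With $J=1$ and $Q=0$, these are the components of (8).

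The moment $Q$ vanishes for $h_0$, so $Q=O(\varepsilon)$. Moreover, $J-1=\varepsilon^2\Delta J$. Thus $W_h$ and the fields $E_h,B_h$ of this model satisfy (14) with $N=2$, and Gauss's law holds exactly. Choosing $l$ large supplies the finitely many bounds needed in Sections 5 and 6. The exact quantum solution of the theorem, with $N=2$, therefore obeys

$$\Big\|f-\frac1{4\pi}\int(1+\sqrt3\,s\cdot s')\,h(s')\,d^2s'\Big\|_{L^2}+|E-E_h|_{k-1}+|B-B_h|_{k-1}\le C\varepsilon^2 \tag{38}$$

on $[0,T]$.

## 8. Examples

### 8.1. Positive initial states

We check that (25) can be met by physical density matrices, for every $N$. Let $F_0(0)=G^2$, where $G(x,v)$ is any smooth, compactly supported Hermitian matrix function. This allows any degree of polarization.

Take $B(0)=B_0(0)$. Let $\hat G$ be the operator with Wigner matrix $G$ and reduced kernel $g_G$, and put

$$\rho(0)=(2\pi\varepsilon)^{-3}\hat G^2\ge0.$$

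Composing the kernels gives the magnetic Moyal product [25],

$$g(x,y)=\frac1{(2\pi)^3}\int e^{i\varepsilon\Phi}\,g_G\big(x+\tfrac\varepsilon2y',\,y-y'\big)\,g_G\big(x-\tfrac\varepsilon2(y-y'),\,y'\big)\,d^3y'.$$

Here $\varepsilon^2\Phi$ is the oriented flux of $B(0)$ through the triangle with vertices $x\pm\varepsilon y/2$ and $x-\varepsilon y/2+\varepsilon y'$.

The function $\Phi$ is smooth in $\varepsilon$, with derivatives polynomially bounded in $y$ and $y'$, and $g_G$ is a Schwartz function. Taylor's formula gives

$$W(0)=\sum_{\nu<N}\varepsilon^\nu F_\nu(0)+O(\varepsilon^N)$$

in every Schwartz seminorm. The coefficients are sums of products of derivatives of $G$ and $B(0)$, and have compact support.

Finally, put $E(0)=E_0(0)+\nabla\Delta^{-1}(n-n_0)$, where $n_0=\int\operatorname{tr}G^2\,d^3v$. Then Gauss's law holds. In three dimensions $\nabla\Delta^{-1}$ maps Schwartz functions continuously into every $H^l$, so $E(0)$ has the corresponding expansion. Condition (25) follows, with $a(0)=0$.

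### 8.2. Sharpness of the second order error

Let $W(0)=F_0(0)$ be smooth and compactly supported, let $B(0)=0$, and let all initial corrections vanish. At $t=0$, the only contribution to $S_2$ comes from

$$\bar E=E+\frac{\varepsilon^2}{24}(y\cdot\nabla)^2E+\dots$$

Hence

$$\partial_tF_2\big|_{t=0}=\frac1{24}\,\partial_j\partial_lE_{0i}\,\partial_{v_i}\partial_{v_j}\partial_{v_l}F_0.$$

A nonzero differential operator with constant coefficients cannot annihilate a nonzero compactly supported function. This expression is thus nonzero whenever the symmetrized tensor $\partial_j\partial_lE_{0i}$ is nonzero somewhere inside the plasma. In that case $f_2\ne0$ for small $t>0$. Equation (34) with $N=3$ gives

$$\|f-f_0-\varepsilon f_1\|_{L^2}=\varepsilon^2\|f_2\|_{L^2}+O(\varepsilon^3).$$

The rate for the first order truncation therefore cannot be improved.

## 9. Summary and discussion

We have shown that the mean field kinetic theory of spin-1/2 particles, coupled to the full Maxwell equations, has solutions on a time interval independent of $\hbar$, and that they obey the expansion (34) to any order. Compared with Ref. [3], the formal long scale length limit is replaced by one with a proved and sharp error. Equation (9) can also be replaced, at the same accuracy, by the solvable Vlasov system (35)–(36). Compared with Ref. [16], the charge cutoff is removed, spin is included, and the first order error estimate is extended to all orders.

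The results have definite limits. The initial state must lie within $O(\varepsilon^2)$ of a smooth expansion, which excludes pure states and sharp Fermi surfaces. The estimates hold on finite intervals on which the classical solution is smooth, with constants that depend on that solution. For the regularized model, Ref. [16] allows more general data and arbitrary times. We have not proved that the unmodified equation (9) is well posed when coupled to Maxwell's equations, and neither (34) nor (38) requires it.

Finally, we have taken the mean field model as the starting point. Its derivation from many-body dynamics for point charges is not addressed here, nor are exchange, collisions and relativistic effects.
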